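\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Wr}{Wr}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}

\title{Simple zeros of almost all generalized Wronskian--Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonzero roots of the generalized Wronskian--Hermite polynomials with arithmetic-progression index sets are conjectured to be simple. Wu and Zhang recently confirmed this on more than half of the parameter range. We confirm it for almost all parameters. The number of parameter choices with largest index at most \(X\) has order \(X^3\), and we show that the conjecture holds for all but \(O(X^{5/2}\sqrt{\log X})\) of them. This follows from an explicit criterion, valid for arbitrary index sets, under which the nonzero roots form concentric regular polygons. By a \(2\)-adic argument, we also prove the conjecture in every degree for the polynomials attached to the second member of the second Painlev\'e hierarchy. This is the first open case of a conjecture of Clarkson and Mansfield. The general conjecture remains open.
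\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer \(m\ge2\), and let \(p_n^{[m]}(z)\) be the Taylor coefficients in
\begin{equation}\label{eq:gen}
 \exp(z\epsilon+\epsilon^m)=\sum_{n=0}^{\infty}p_n^{[m]}(z)\,\epsilon^n .
\end{equation}
Up to normalization these are the Gould--Hopper polynomials \cite{GH}, and \(m=2\) gives the Hermite polynomials. To an index set \(\Lambda=(n_1,\dots,n_N)\) of integers \(0\le n_1<\dots<n_N\) we attach the Wronskian
\[
 W_\Lambda^{[m]}(z)=\Wr\bigl[p_{n_1}^{[m]},\dots,p_{n_N}^{[m]}\bigr](z).
\]
The case of main interest is that of an arithmetic progression,
\begin{equation}\label{eq:AP}
 n_i=l+(i-1)k,\qquad i=1,\dots,N,\qquad k\ge2,\quad 1\le l\le k-1 .
\end{equation}
The monic multiple of \(W_\Lambda^{[m]}\) is then denoted by \(W_N^{[m,k,l]}\) and called a generalized Wronskian--Hermite polynomial. We put \(W_0^{[m,k,l]}=1\).

For \(k=2\) and odd \(m\), these polynomials form the Yablonskii--Vorob'ev hierarchy, which gives the rational solutions of the second Painlev\'e hierarchy \cite{CM,DK,BBB}. For \(k=3\) they form the Okamoto hierarchies \cite{YY23}. Their roots also locate the peaks of high-order rogue waves, and the asymptotic theorems to this effect assume that the nonzero roots are simple \cite{YY21,YY23,ZHFW,WZ}. This assumption is the content of the following conjecture, which comes from \cite{YY23,ZHFW} and is Conjecture~1 of \cite{WZ}.

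\begin{conjecture}\label{conj}
For all \(N\ge1\), \(m\ge2\), \(k\ge2\) and \(1\le l\le k-1\), the polynomial \(W_N^{[m,k,l]}\) has no multiple root other than \(z=0\).
\end{conjecture}

For \(k=2\) the conjecture goes back to Clarkson and Mansfield \cite{CM}; see \cite{YY21,YY26} for its later history. For \(m=2\) it is part of Veselov's conjecture on arbitrary Wronskians of Hermite polynomials \cite{FHV}.

The conjecture is trivial when \(m>n_N\) or \(k\mid m\), since the polynomial is then a monomial. It has been known for some time for \(N=1\) \cite{BR}, for \(N=m=2\) \cite{GG}, and for \((m,k)=(3,2)\) and \((2,3)\) \cite{FOU,Ka}. The strongest result to date is due to Wu and Zhang \cite[Theorem~1.1]{WZ}, who proved it in three cases:
\begin{equation}\label{eq:WZ}
 N=2\text{ and }m>n_1;\qquad N\ge3\text{ and }m>n_N/2;\qquad (m,k)=(2,4).
\end{equation}
For each index set with \(N\ge2\), this accounts for more than half of the values \(2\le m\le n_N\).

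We add two further cases. Write \(\|u\|_m\) for the distance from a real number \(u\) to \(m\Z\).

\begin{theorem}\label{thm:main}
The nonzero roots of \(W_N^{[m,k,l]}\) are all simple if either of the following holds:
\begin{enumerate}[(i)]
\item \(N\ge2\) and
\begin{equation}\label{eq:crit}
 \min_{1\le a\le N-1}\|ak\|_m\ \ge\ \frac{10\,n_N\log m}{m};
\end{equation}
\item \(m=5\) and \(k=2\).
\end{enumerate}
\end{theorem}

For fixed \(N\), condition \eqref{eq:crit} holds for most \(m\) above the order of \(\sqrt{n_N\log n_N}\). This lets us replace ``more than half'' by ``almost all''.

\begin{theorem}\label{thm:count}
\begin{enumerate}[(i)]
\item For every index set \eqref{eq:AP} with \(N\ge2\), Conjecture~\ref{conj} holds for all \(m\ge2\) with at most
\[
 23\sqrt{N\,n_N\log n_N}\ \le\ 33\,n_N\sqrt{\frac{\log n_N}{k}}
\]
exceptions.
\item There are at least \((\frac16+o(1))X^3\) quadruples \((N,m,k,l)\) with \(N\ge2\) and \(2\le m\le n_N\le X\). Conjecture~\ref{conj} holds for all but \(O(X^{5/2}\sqrt{\log X})\) of them.
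\end{enumerate}
\end{theorem}

\begin{remark}
The earlier results leave out a positive proportion of these quadruples. For instance, they do not treat \(N=2\) with \(3\le m\le l\), which alone amounts to \((\frac1{24}+o(1))X^3\) quadruples. By Theorem~\ref{thm:count}(i), the proportion of admissible \(m\) for a single index set tends to \(1\) whenever \(k/\log n_N\to\infty\), uniformly in \(N\) and \(l\). We have not optimized the constants, and for small \(k\) the bound says nothing. Thus our results complement \eqref{eq:WZ} and do not contain it.

We do not prove Conjecture~\ref{conj} in full. For fixed \(m\), only finitely many index sets satisfy \eqref{eq:crit}. In particular, the Clarkson--Mansfield conjecture stays open for odd \(m\ge7\).
\end{remark}

The two parts of Theorem~\ref{thm:main} are proved by different methods, neither of which uses \cite{WZ}. For (i), we expand the Wronskian into monomials and find circles on which a single term outweighs all the others. This is the classical device behind Pellet's theorem \cite{Ma}. The work lies in controlling the Vandermonde factors without any loss in \(N\). The argument applies to arbitrary index sets, and in that generality the criterion is sharp up to the factor \(10\log m\) (Remark~\ref{rem:sharp}).

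For (ii), a root is described by a Pad\'e-type approximation problem, in the spirit of \cite{SW}. We show that a multiple root would generate an unramified extension of \(\Q_2\), while two coefficients of the approximation problem force ramification. Congruences have been used before to study coefficients, rational roots and irreducibility in this circle of polynomials \cite{KO,Ro,Gr}, and a \(2\)-adic method was recently applied to common roots of Legendre polynomials \cite{KM}. We are not aware of an earlier use of ramification to exclude multiple roots of these Wronskians.

Section~\ref{sec:pre} contains the preliminaries. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, with one subsection for each case, and Section~\ref{sec:count} proves Theorem~\ref{thm:count}. Section~\ref{sec:app} gives consequences for the second Painlev\'e hierarchy and for rogue waves.

\section{Notations and preliminaries}\label{sec:pre}

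\subsection{Notations}
Logarithms are natural, and \(\#A\) is the cardinality of a finite set \(A\). We write
\[
 x^{\underline m}=x(x-1)\cdots(x-m+1),\qquad
 \Delta(\nu)=\prod_{1\le a<b\le N}(\nu_b-\nu_a).
\]
Real numbers are called \(\delta\)-separated if any two of them differ by at least \(\delta\). The coefficient of \(\epsilon^n\) in a power series \(f\) is \([\epsilon^n]f\). We drop the superscript \([m]\) from \(p_n^{[m]}\) when no confusion can arise.

\subsection{Expansion into monomials}
Fix \(m\) and \(\Lambda=(n_1,\dots,n_N)\). A \emph{configuration} is a vector \(\nu\) with entries \(\nu_i=n_i-mj_i\ge0\), where the \(j_i\) are nonnegative integers. For such a vector put
\[
 J(\nu)=\sum_{i=1}^Nj_i,\qquad A(\nu)=\frac{\Delta(\nu)}{\prod_{i=1}^N\nu_i!\,j_i!}.
\]
Configurations can be pictured as positions of beads on an abacus with \(m\) runners, as in \cite{BDS}.

\begin{lemma}\label{lem:expand}
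Let \(\Gamma=\sum_in_i-\binom N2\). Then
\begin{equation}\label{eq:F}
 W_\Lambda^{[m]}(z)=z^\Gamma F(z^{-m}),\qquad F(Y)=\sum_\nu A(\nu)\,Y^{J(\nu)},
\end{equation}
where the sum runs over all configurations, and \(F(0)\ne0\). If the \(n_i\) are pairwise incongruent modulo \(m\), then every \(A(\nu)\) is nonzero and \(F\) has degree
\(w=\sum_i\lfloor n_i/m\rfloor\).
\end{lemma}

\begin{proof}
By \eqref{eq:gen}, \(p_n(z)=\sum_{0\le j\le n/m}z^{n-mj}/\bigl((n-mj)!\,j!\bigr)\). Formula \eqref{eq:F} now follows from the multilinearity of the Wronskian and the identity
\[
 \Wr[z^{\nu_1},\dots,z^{\nu_N}]=\Delta(\nu)\,z^{\nu_1+\dots+\nu_N-\binom N2}.
\]
The only configuration with \(J=0\) is \(\Lambda\), so \(F(0)\neq0\). If the \(n_i\) are pairwise incongruent, then \(\Delta(\nu)\ne0\) for all \(\nu\). The largest value of \(J\) is \(w\), and it is attained exactly once.
\end{proof}

\subsection{Two elementary estimates}
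When an entry of a configuration is lowered from \(x\) to \(x-m\), each other entry \(y\) changes \(|\Delta|\) by the factor
\[
 \phi(x,y)=\frac{|x-m-y|}{|x-y|}.
\]

\begin{lemma}\label{lem:phi}
Let \(0<\delta\le m\) and \(N\ge2\), and let \(x,t\) be real.
\begin{enumerate}[(a)]
\item If \(y\) is at distance at least \(\delta/2\) from \(t\) and from \(t-m\), then \(|\log\phi(t,y)|\le\log(3m/\delta)\).
\item If \(y_1,\dots,y_{N-1}\) are \(\delta\)-separated and at distance at least \(\delta/2\) from each of \(x\), \(x-m\), \(t\), \(t-m\), then
\[
 \Bigl|\log\prod_{b=1}^{N-1}\frac{\phi(x,y_b)}{\phi(t,y_b)}\Bigr|\le(8+4\log N)\,\frac{|x-t|}{\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the triangle inequality, both \(\phi(t,y)\) and its reciprocal are at most \(1+2m/\delta\le 3m/\delta\).

(b) Let \(u\) be one of the four points. On either side of \(u\), the \(i\)-th nearest \(y_b\) is at distance at least \((i-\frac12)\delta\). Hence
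\begin{equation}\label{eq:harm}
 \sum_b\frac1{|u-y_b|}\le\frac2\delta\sum_{i=1}^{N}\frac1{i-\frac12}\le\frac{4+2\log N}{\delta},
\end{equation}
where we used \(1/(i-\frac12)\le\int_{i-1}^is^{-1}\,ds\) for \(i\ge2\). The inequality \(\log(1+s)\le s\) gives
\[
 \log\frac{\phi(x,y)}{\phi(t,y)}
 =\log\frac{|x-m-y|}{|t-m-y|}+\log\frac{|t-y|}{|x-y|}
 \le|x-t|\Bigl(\frac1{|t-m-y|}+\frac1{|x-y|}\Bigr).
\]
Summing over \(y=y_b\) and applying \eqref{eq:harm} bounds the logarithm from above. Exchanging \(x\) and \(t\) bounds it from below.
\end{proof}

\subsection{The \texorpdfstring{\(2\)}{2}-adic valuation}\label{sec:2adic}
Let \(v\) be the valuation on an algebraic closure \(\overline\Q_2\) of \(\Q_2\), normalized by \(v(2)=1\). An element \(x\) is \emph{integral} if \(v(x)\ge0\). The \emph{inertia group} consists of the automorphisms \(\sigma\) of \(\overline\Q_2\) over \(\Q_2\) such that \(v(\sigma x-x)>0\) for all integral \(x\). We use one standard fact \cite[Chapter~II, \S9]{Ne}: if \(x\) is fixed by the inertia group, then \(\Q_2(x)\) is unramified over \(\Q_2\), so that \(v\) takes integer values on its nonzero elements.

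\begin{lemma}\label{lem:tanh}
The coefficients of \(\tanh x=\sum_{i\ge0}\tau_ix^{2i+1}\) satisfy \(\tau_0=1\) and \(v(\tau_i)\ge0\).
\end{lemma}

\begin{proof}
The equation \(\tanh'=1-\tanh^2\) gives \(\tau_0=1\) and \((2i+1)\tau_i=-\sum_{a+b=i-1}\tau_a\tau_b\) for \(i\ge1\). Since \(2i+1\) is odd, the claim follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The case of well-separated residues}
In this subsection \(\Lambda=(n_1,\dots,n_N)\) is an arbitrary index set with \(N\ge2\), and
\[
 \delta=\min_{i\ne j}\|n_i-n_j\|_m .
\]
For the progression \eqref{eq:AP}, \(\delta\) is the left-hand side of \eqref{eq:crit}.

\begin{proposition}\label{prop:sep}
If \(m\delta\ge10\,n_N\log m\), then the \(w\) zeros of the polynomial \(F\) in \eqref{eq:F} are real, nonzero and simple, and their moduli are pairwise distinct.
\end{proposition}

\begin{proof}
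The hypothesis gives \(\delta>0\), so \(F\) has degree \(w\) by Lemma~\ref{lem:expand}. We may assume \(w\ge2\). Put
\[
 n=n_N,\qquad \mu=m/\delta,\qquad K=m\delta/n\ge10\log m .
\]
Then \(n\ge m\). Since \(N\) points on a circle of length \(m\) have mutual distances at least \(\delta\), we also have \(\mu\ge N\ge2\).

\medskip\noindent\emph{Step 1: choice of a term and of a circle.}
Call an integer \(x\) a \emph{level of index \(a\)} if \(m\le x\le n_a\) and \(x\equiv n_a\pmod m\). There are \(w\) levels in all, each has a unique index, and they are \(\delta\)-separated. A configuration \(\nu\) is determined by the set
\[
 S(\nu)=\bigcup_{a=1}^N\{x:\ x\text{ is a level of index }a\text{ and }x>\nu_a\},
\]
which has \(J(\nu)\) elements.

Fix \(J\) with \(1\le J\le w-1\). Let \(x^*\) be the \(J\)-th largest level, and set \(t=x^*-\delta/2\). Exactly \(J\) levels exceed \(t\), and \(m<t<n\). As \(x^*\) is congruent to one of the \(n_a\), the definition of \(\delta\) gives
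\begin{equation}\label{eq:tsep}
 \|t-n_b\|_m\ge\delta/2,\qquad b=1,\dots,N .
\end{equation}
Let \(\xi\) be the configuration for which \(S(\xi)\) is the set of levels above \(t\), so that \(J(\xi)=J\). For any configuration \(\eta\), define
\[
 G(\eta)=\prod_{b=1}^N\phi(t,\eta_b),\qquad
 R=\frac1{t^{\underline m}\,G(\xi)},\qquad
 T(\eta)=|A(\eta)|\,R^{J(\eta)} .
\]
These numbers are positive by \eqref{eq:tsep} and Lemma~\ref{lem:expand}. We shall prove that
\begin{equation}\label{eq:dom}
 \sum_{\nu\ne\xi}T(\nu)<T(\xi).
\end{equation}

\medskip\noindent\emph{Step 2: a path from \(\xi\) to \(\nu\).}
Let \(\nu\ne\xi\), and let \(D(\nu)\) be the symmetric difference of \(S(\nu)\) and \(S(\xi)\). If \(\nu_a<\xi_a\), its elements of index \(a\) are \(\xi_a,\xi_a-m,\dots,\nu_a+m\), all below \(t\). If \(\nu_a>\xi_a\), they are \(\xi_a+m,\xi_a+2m,\dots,\nu_a\), all above \(t\). In both lists the distance from \(t\) increases.

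Order \(D(\nu)=\{x_1,\dots,x_s\}\) by nondecreasing distance from \(t\). We can then pass from \(\xi\) to \(\nu\) in \(s\) moves. If \(x=x_h\) has index \(a\), the \(h\)-th move changes the \(a\)-th entry from \(x\) to \(x-m\) when \(x<t\), and from \(x-m\) to \(x\) when \(x>t\). For every level \(x\) put
\[
 \rho(x)=|x-t|/\delta\ \ge\ \tfrac12 .
\]
The \(\delta\)-separated numbers \(x_1,\dots,x_h\) lie in an interval of length \(2\rho(x_h)\delta\), and therefore
\begin{equation}\label{eq:h}
 h-1\le2\rho(x_h).
\end{equation}

\medskip\noindent\emph{Step 3: the effect of one move.}
Consider the \(h\)-th move, at the level \(x=x_h\) of index \(a\). Write \(\rho=\rho(x)\), and let \(\eta\) be the configuration just before this move. Let \(\eta^+\) and \(\eta^-\) be obtained from \(\eta\) by setting the \(a\)-th entry equal to \(x\) and \(x-m\), respectively. With \(j=(n_a-x+m)/m\), the definition of \(A\) gives
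\[
 \frac{|A(\eta^-)|}{|A(\eta^+)|}=\frac{x^{\underline m}}{j}\prod_{b\ne a}\phi(x,\eta_b).
\]
Multiplying by \(R\) and regrouping, we obtain
\begin{equation}\label{eq:ratio}
 \frac{T(\eta^-)}{T(\eta^+)}
 =\frac{x^{\underline m}}{t^{\underline m}}\cdot\frac1j\cdot
 \prod_{b\ne a}\frac{\phi(x,\eta_b)}{\phi(t,\eta_b)}\cdot
 \frac1{\phi(t,\eta_a)}\cdot\frac{G(\eta)}{G(\xi)} .
\end{equation}
The move multiplies \(T\) by this number if \(x<t\), and by its reciprocal if \(x>t\). We estimate the five factors in turn, using \(1\le2\rho\).
\begin{enumerate}[(1)]
\item For \(0\le i<m\), the numbers \(x-i\) and \(t-i\) lie in \((0,n]\), so their logarithms differ by at least \(|x-t|/n\). Hence \(\log(x^{\underline m}/t^{\underline m})\) has the sign of \(x-t\), and its absolute value is at least \(m|x-t|/n=K\rho\).
\item Since \(m\le x\le n_a\), we have \(1\le j\le n/m\). Thus \(|\log j|\le2\rho\log(n/m)\).
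\item The entries \(\eta_b\) with \(b\ne a\) are \(\delta\)-separated. They are at distance at least \(\delta\) from \(x\) and \(x-m\), and at least \(\delta/2\) from \(t\) and \(t-m\) by \eqref{eq:tsep}. By Lemma~\ref{lem:phi}(b), the logarithm of the third factor has absolute value at most \(\rho\,(8+4\log\mu)\).
\item By \eqref{eq:tsep} and Lemma~\ref{lem:phi}(a), \(|\log\phi(t,\eta_a)|\le\log(3\mu)\le2\rho\log(3\mu)\).
\item Each of the \(h-1\) earlier moves changed one factor of \(G\), and so changed \(\log G\) by at most \(2\log(3\mu)\). By \eqref{eq:h}, \(|\log(G(\eta)/G(\xi))|\le4\rho\log(3\mu)\).
\end{enumerate}
The bounds in (2)--(5) add up to
\[
 \rho\Bigl(2\log\frac nm+10\log\mu+8+6\log3\Bigr)\le\rho\Bigl(10\log\frac n\delta+15\Bigr).
\]
Now \(n/\delta=m/K\), and \(K\ge10\log2\) implies \(10\log K>19\). Consequently
\[
 10\log\frac n\delta+15\le10\log m-4\le K-4 .
\]
Together with (1), this shows that the move multiplies \(T\) by at most \(e^{-4\rho(x)}\), whichever side of \(t\) the level \(x\) lies on.

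\medskip\noindent\emph{Step 4: summation.}
By Step 3, \(T(\nu)\le T(\xi)\prod_{x\in D(\nu)}e^{-4\rho(x)}\). Distinct configurations \(\nu\ne\xi\) give distinct nonempty sets \(D(\nu)\) of levels. On either side of \(t\), the \(i\)-th nearest level has \(\rho\ge i-\frac12\). Hence
\[
 \sum_{\nu\ne\xi}\frac{T(\nu)}{T(\xi)}
 \le\prod_{x\text{ a level}}\bigl(1+e^{-4\rho(x)}\bigr)-1
 \le\exp\Bigl(\frac{2e^{-2}}{1-e^{-4}}\Bigr)-1<\frac12,
\]
which proves \eqref{eq:dom}.

By \eqref{eq:dom} and Rouch\'e's theorem, \(F\) has no zero on \(|Y|=R\) and exactly \(J\) zeros in \(|Y|<R\). List the zeros with multiplicity so that \(|Y_1|\le\dots\le|Y_w|\). We have shown that \(|Y_J|<|Y_{J+1}|\) for every \(J=1,\dots,w-1\), so the zeros are simple and have distinct moduli. They are nonzero because \(F(0)\ne0\). They are real because \(F\) has real coefficients and conjugate numbers have equal moduli.
\end{proof}

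Substituting \(Y=z^{-m}\) gives the following description of the roots, and with it case (i) of Theorem~\ref{thm:main}. For progressions with \(m>n_N/2\), a factorization of the same shape was obtained in \cite[Section~3.2]{WZ} by means of sign-regular matrices.

\begin{corollary}\label{cor:rings}
If \(m\delta\ge10\,n_N\log m\), then
\[
 W_\Lambda^{[m]}(z)=F(0)\,z^{\Gamma-mw}\prod_{i=1}^w(z^m-X_i)
\]
with real numbers \(X_i\) satisfying \(|X_1|>\dots>|X_w|>0\). Thus the nonzero roots are simple. They are the vertices of \(w\) regular \(m\)-gons inscribed in distinct circles centred at the origin.
\end{corollary}

\begin{example}
Take \(N=3\), \(k=10^6\), \(l=1\) and \(m=30001\), so that \(m<n_3/66\). Here \(\|k\|_m=9967\) and \(\|2k\|_m=10067\), whereas \(10\,n_3(\log m)/m<6900\). The nonzero roots are therefore simple and lie on \(w=99\) circles.
\end{example}

\begin{remark}\label{rem:sharp}
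For arbitrary index sets, the hypothesis of Proposition~\ref{prop:sep} cannot be weakened to \(m\delta\ge n_N-1\). Indeed, let \(N\ge2\), \(m=2N-1\) and \(\Lambda=(N+1,\dots,2N)\). Then \(\delta=1\) and \(m\delta=n_N-1\). There are four configurations, and adding their contributions gives
\[
 F(Y)=F(0)\Bigl(1-(-1)^N(2N-1)!\binom{2N-2}{N-1}Y\Bigr)^2 .
\]
That this Wronskian is a square is an instance of \cite[Lemma~3.1]{BBB}. The case \(N=2\) is also noted in \cite{WZ}.
\end{remark}

\subsection{The case \texorpdfstring{\(m=5\) and \(k=2\)}{m=5 and k=2}}
Throughout this subsection \(k=2\), \(l=1\), and \(m=2g+1\) is odd. We abbreviate \(W_N=W_N^{[m,2,1]}\), a constant multiple of \(\Wr[p_1,p_3,\dots,p_{2N-1}]\). We prove the following statement, whose case \(m=5\) is Theorem~\ref{thm:main}(ii).

\begin{proposition}\label{prop:2adic}
If \(m\equiv1\pmod4\) and \(m\ge5\), then every nonzero root of \(W_N\) has multiplicity at most \((m-1)(m-3)/8\).
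\end{proposition}

Since \(W_N\) has rational coefficients, we may study its roots in \(\overline\Q_2\) in place of \(\mathbb C\). For \(z_0\in\overline\Q_2\), put \(\theta(\epsilon)=z_0\epsilon+\epsilon^m\) and
\[
 U_N(z_0)=\bigl\{P\in\overline\Q_2[\epsilon]:\ [\epsilon^n]\bigl(Pe^{\theta}\bigr)=0\ \text{ for }n=1,3,\dots,2N-1\bigr\}.
\]
In other words, \(P\in U_N(z_0)\) when the odd part of \(Pe^\theta\) is \(O(\epsilon^{2N+1})\). Let \(d\) be the least degree of a nonzero element of \(U_N(z_0)\), and call \(r=N-d\) the \emph{defect} of \(z_0\). The monic element of degree \(d\) is unique. It solves a linear system over \(\Q(z_0)\), so its coefficients lie in \(\Q(z_0)\). We call it the \emph{Pad\'e polynomial} at \(z_0\).

The next lemma contains the classical fact that the multiplicities are triangular numbers \cite{AMM,DG}.

\begin{lemma}\label{lem:defect}
The defect satisfies \(r\ge0\), and \(W_N\) vanishes at \(z_0\) to order exactly \(r(r+1)/2\). The nonnegative integers that are not degrees of elements of \(U_N(z_0)\) form the set
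\begin{equation}\label{eq:E}
 E=\{0,1,\dots,d-1\}\cup\{d+2i-1:\ 1\le i\le r\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gen}, \([\epsilon^n](\epsilon^je^\theta)\) equals the derivative \(p_n^{(j)}(z_0)\). Put
\[
 \mathbf u_j=\bigl(p_1^{(j)}(z_0),p_3^{(j)}(z_0),\dots,p_{2N-1}^{(j)}(z_0)\bigr).
\]
Then \(\sum c_j\epsilon^j\in U_N(z_0)\) if and only if \(\sum c_j\mathbf u_j=0\). So the set \(E\) of non-degrees consists of those \(j\) for which \(\mathbf u_j\) is not in the span of \(\mathbf u_0,\dots,\mathbf u_{j-1}\). These \(j\) are exactly the orders of vanishing at \(z_0\) of the nonzero linear combinations of \(p_1,p_3,\dots,p_{2N-1}\). Hence \(\#E=N\). Computing the Wronskian in a basis that realizes these orders shows that it vanishes at \(z_0\) to order \(\sum_{j\in E}j-\binom N2\).

The space \(U_N(z_0)\) is stable under multiplication by \(\epsilon^2\), so the complement of \(E\) is stable under \(j\mapsto j+2\). Its least element is \(d\). Thus \(E\) consists of \(0,\dots,d-1\) followed by an initial segment of \(d+1,d+3,\dots\). This segment has \(N-d=r\) terms, which gives \(r\ge0\) and \eqref{eq:E}. Finally,
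\[
 \sum_{j\in E}j-\binom N2=\sum_{i=1}^r\bigl((d+2i-1)-(d+i-1)\bigr)=\frac{r(r+1)}2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:identity}
Every \(z_0\) has defect \(r\le g\). If \(r=g\), and \(P=P_0+P_1\) is the decomposition of the Pad\'e polynomial into even and odd parts, then
\begin{equation}\label{eq:key}
 (m\epsilon^{2g}+z_0)\,P(\epsilon)P(-\epsilon)+P_0P_1'-P_0'P_1=(-1)^dm\,\epsilon^{2N}.
\end{equation}
In that case \(z_0\) and the coefficients of \(P\) are integral.
\end{lemma}

\begin{proof}
Since \(\theta\) is odd, the even and odd parts of \(Pe^\theta\) are
\[
 f_0=P_0\cosh\theta+P_1\sinh\theta,\qquad f_1=P_0\sinh\theta+P_1\cosh\theta .
\]
A direct computation gives
\[
 f_0f_1'-f_0'f_1=\theta'\,(P_0^2-P_1^2)+P_0P_1'-P_0'P_1 ,
\]
which is the left-hand side of \eqref{eq:key}. It is divisible by \(\epsilon^{2N}\), because \(f_1=O(\epsilon^{2N+1})\). It is also a polynomial with leading term \((-1)^dm\,\epsilon^{2d+2g}\). Hence \(d+g\ge N\), that is, \(r\le g\), and \eqref{eq:key} holds when \(r=g\).

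Let \(r=g\). Among the roots of \((m\epsilon^{2g}+z_0)P(\epsilon)\), choose one, \(\alpha\), of least valuation, and suppose that \(v(\alpha)<0\). The coefficient of \(\epsilon^{d-i}\) in \(P\) has valuation at least \(i\,v(\alpha)\). So \(P_0(\alpha)\) and \(P_1(\alpha)\) have valuation at least \(d\,v(\alpha)\), and \(P_0'(\alpha)\) and \(P_1'(\alpha)\) have valuation at least \((d-1)v(\alpha)\). Evaluating \eqref{eq:key} at \(\alpha\), where the first term vanishes, gives \(2Nv(\alpha)\ge(2d-1)v(\alpha)\). This is impossible, since \(2N>2d-1\) and \(v(\alpha)<0\). Thus all these roots are integral, and so are \(z_0\) and the coefficients of \(P\).
\end{proof}

\begin{lemma}\label{lem:repel}
If \(z_0\) and \(z_1\) both have defect \(g\) and \(v(z_0-z_1)>0\), then \(z_0=z_1\).
\end{lemma}

\begin{proof}
Let \(P\) and \(Q\) be the Pad\'e polynomials at \(z_0\) and \(z_1\). Both have degree \(d=N-g\) and integral coefficients. The series
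\[
 P(\epsilon)\,e^{z_0\epsilon+\epsilon^m}\qquad\text{and}\qquad Q(-\epsilon)\,e^{-z_1\epsilon-\epsilon^m}
\]
have odd parts \(O(\epsilon^{2N+1})\), and hence so does their product. This product is \(H(\epsilon)e^{h\epsilon}\), where \(h=z_0-z_1\) and \(H(\epsilon)=P(\epsilon)Q(-\epsilon)\).

Let \(H_0\) and \(H_1\) be the even and odd parts of \(H\). Dividing the odd part of \(He^{h\epsilon}\) by \(\cosh(h\epsilon)\), we get
\[
 H_1(\epsilon)+H_0(\epsilon)\tanh(h\epsilon)=O(\epsilon^{2N+1}).
\]
The polynomial \(H\) has integral coefficients and leading term \((-1)^d\epsilon^{2d}\). As \(2d+1<2N+1\), the coefficient of \(\epsilon^{2d+1}\) on the left vanishes, which reads
\[
 h\Bigl((-1)^d+\sum_{i=1}^d\tau_i\,h^{2i}\,[\epsilon^{2d-2i}]H\Bigr)=0 .
\]
By Lemma~\ref{lem:tanh} and \(v(h)>0\), the second factor has valuation \(0\). Hence \(h=0\).
\end{proof}

\begin{lemma}\label{lem:unram}
If \(z_0\ne0\) has defect \(g\), then \(v(z_0)=0\), and \(v\) takes integer values on the nonzero elements of \(\Q_2(z_0)\).
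\end{lemma}

\begin{proof}
By Lemma~\ref{lem:defect}, the defect of a point is determined by the order of \(W_N\) there. By Lemma~\ref{lem:identity}, \(v(z_0)\ge0\).

Let \(\zeta\ne1\) be an \(m\)-th root of unity. Formula \eqref{eq:F} shows that \(\zeta z_0\) also has defect \(g\). If \(v(z_0)>0\), then \(v(z_0-\zeta z_0)>0\), and Lemma~\ref{lem:repel} gives \(\zeta z_0=z_0\). This contradicts \(z_0\ne0\), so \(v(z_0)=0\).

Now let \(\sigma\) belong to the inertia group. Since \(W_N\) has rational coefficients, \(\sigma z_0\) has defect \(g\), and \(v(\sigma z_0-z_0)>0\). Lemma~\ref{lem:repel} gives \(\sigma z_0=z_0\). The fact recalled in Section~\ref{sec:2adic} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2adic}]
Here \(g=2q\) with \(q\ge1\), and \((m-1)(m-3)/8=g(g-1)/2\). By Lemmas~\ref{lem:defect} and \ref{lem:identity}, it suffices to show that no \(z_0\ne0\) has defect \(g\).

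Suppose that one does. Write its Pad\'e polynomial as \(P=\sum_{i}e_i\epsilon^{d-i}\), with \(e_0=1\) and \(e_i=0\) for \(i>d\). The \(e_i\) are integral and lie in \(\Q_2(z_0)\). We have
\[
 (-1)^dP(\epsilon)P(-\epsilon)=\sum_{j\ge0}(-1)^jb_j\,\epsilon^{2d-2j},\qquad
 b_j=e_j^2+2\sum_{i=1}^j(-1)^ie_{j-i}e_{j+i}.
\]
The polynomial \(P_0P_1'-P_0'P_1\) has degree less than \(2d\). Comparing the coefficients of \(\epsilon^{2N-2},\epsilon^{2N-4},\dots,\epsilon^{2d}\) in \eqref{eq:key} therefore gives
\[
 b_1=\dots=b_{g-1}=0,\qquad m\,b_g=-z_0 .
\]
Note that \(v(b_j-e_j^2)\ge1\) for all \(j\). For \(1\le j<g\) it follows that \(v(e_j)>0\), and then \(v(e_j)\ge1\) by Lemma~\ref{lem:unram}. The same lemma gives \(v(b_g)=v(z_0)=0\), and so \(v(e_g)=0\).

Since \(1\le q<g\), we have \(b_q=0\), that is,
\[
 e_q^2+2\sum_{i=1}^{q-1}(-1)^ie_{q-i}e_{q+i}+2(-1)^qe_g=0 .
\]
The last term has valuation \(1\), and every other term has valuation at least \(2\). This is a contradiction.
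\end{proof}

For \(m=5\) the bound in Proposition~\ref{prop:2adic} equals \(1\). The proof of Theorem~\ref{thm:main} is complete.

\begin{example}
Reduction modulo \(2\) alone would not suffice. With \(u=-z^5/315\), the polynomial \(W_7^{[5,2,1]}\) is a constant multiple of
\[
 z^3\,(7u^5-210u^4-385u^3-8085u^2+4719);
\]
compare \cite[Table~6.1]{DK}. The quintic is congruent to \((u+1)^3(u^2+u+1)\) modulo \(2\). Theorem~\ref{thm:main} shows that such a collision modulo \(2\) never comes from an actual multiple root.
\end{example}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

\subsection{A single index set}
Put \(n=n_N\), so that \(n\ge3\) and \((N-1)k<n<Nk\). Let
\[
 L=10\log n>10,\qquad M=\sqrt{LNn},
\]
and let \(\mathcal B\) be the set of integers \(m\in[2,n]\) for which \eqref{eq:crit} fails. For \(m>n\) the polynomial is a monomial by Lemma~\ref{lem:expand}. By Theorem~\ref{thm:main}(i), it is therefore enough to bound \(\#\mathcal B\). If \(M\ge n\), then \(\#\mathcal B\le M\). We may thus assume \(M<n\), which is equivalent to \(LN<n\) and gives \(LN<M\).

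Let \(m\in\mathcal B\) with \(m>M\). There are integers \(1\le a\le N-1\) and \(b\ge0\) such that
\begin{equation}\label{eq:ab}
 |ak-bm|<\frac{Ln}{m}.
\end{equation}
The right-hand side is less than \(LNk/M<k\), so \(b\ge1\). It is also less than \(Ln/M=M/N<m/2\le bm/2\), and hence
\[
 \tfrac23\,ak<bm<2ak .
\]
Combining this with \eqref{eq:ab}, we find
\[
 b<\frac{2ak}{M},\qquad \Bigl|m-\frac{ak}{b}\Bigr|<\frac{Ln}{bm}<\frac{3Ln}{2ak}.
\]
Each pair \((a,b)\) thus accounts for at most \(3Ln/(ak)+1\) values of \(m\). Summing over \(b\) and then over \(a\), and adding the values \(m\le M\), we obtain
\[
 \#\mathcal B\le M+\sum_{a=1}^{N-1}\frac{2ak}{M}\Bigl(\frac{3Ln}{ak}+1\Bigr)
 \le M+\frac{6LNn}{M}+\frac{Nn}{M}=\Bigl(7+\frac1L\Bigr)M .
\]
In both cases \(\#\mathcal B\le7.1\sqrt{10}\,\sqrt{Nn\log n}\le23\sqrt{Nn\log n}\). The second bound in Theorem~\ref{thm:count}(i) follows from \(N\le2(N-1)\le2n/k\).

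\subsection{All index sets}
For \(N=2\) there are \(\lfloor(n-1)/2\rfloor\) index sets with \(n_2=n\). The number of quadruples in Theorem~\ref{thm:count}(ii) is therefore at least
\[
 \sum_{3\le n\le X}(n-1)\Bigl\lfloor\frac{n-1}2\Bigr\rfloor=\Bigl(\frac16+o(1)\Bigr)X^3 .
\]
For a given \(N\ge2\), the conditions \(l<k\) and \((N-1)k<X\) allow at most \(X^2/(N-1)^2\) pairs \((k,l)\). By part (i), the number of quadruples for which Conjecture~\ref{conj} can fail is at most
\[
 23\,X^{5/2}\sqrt{\log X}\,\sum_{N\ge2}\frac{\sqrt N}{(N-1)^2}.
\]
The series converges, and Theorem~\ref{thm:count} is proved.

\section{Consequences for Painlev\'e equations and rogue waves}\label{sec:app}

The second member of the second Painlev\'e hierarchy is
\begin{equation}\label{eq:P2}
 y''''-10y^2y''-10y(y')^2+6y^5=zy+\alpha .
\end{equation}
For \(\alpha=N\ge1\), its unique rational solution is \(y=\frac{d}{dz}\log(Q_{N-1}/Q_N)\), where \(Q_N(z)\) is the monic multiple of \(W_N^{[5,2,1]}(\gamma z)\) with \(\gamma^5=-5/16\) \cite{CM,DK,BBB}. Solutions of \eqref{eq:P2} can have poles with residue \(\pm2\), as \(y=-2/z\) shows for \(\alpha=2\). For rational solutions this happens only at the origin.

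\begin{corollary}
For \(N\ge1\), the polynomials \(Q_{N-1}\) and \(Q_N\) have no common nonzero root. The nonzero poles of the rational solution of \eqref{eq:P2} with \(\alpha=N\) are the nonzero roots of \(Q_{N-1}\), with residue \(1\), and the nonzero roots of \(Q_N\), with residue \(-1\).
\end{corollary}

\begin{proof}
The case \(N=1\) is clear, so let \(N\ge2\). Suppose that \(z_0\ne0\) is a root of both \(W_{N-1}^{[5,2,1]}\) and \(W_N^{[5,2,1]}\). By Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:defect}, it has defect \(1\) for both. Then \(U_N(z_0)\) contains a polynomial of degree \(N-1\), whereas \eqref{eq:E} shows that \(U_{N-1}(z_0)\) does not. This contradicts the inclusion \(U_N(z_0)\subset U_{N-1}(z_0)\). The statement about the poles now follows from the simplicity of the nonzero roots.
\end{proof}

\begin{remark}
The rogue wave asymptotics in \cite{YY21} and \cite[Section~6]{WZ} are stated under the hypothesis that the relevant polynomial has simple nonzero roots. Theorem~\ref{thm:main}(ii) verifies this hypothesis, in every order, for the pentagonal patterns of the nonlinear Schr\"odinger equation in \cite{YY21}. Theorem~\ref{thm:main}(i) verifies it for the \((k-1)\)-component Hirota equation whenever \eqref{eq:crit} holds.
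\end{remark}

\end{document}
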